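# An Exact Criterion for the Suitability of the Langevin Equation at Any Sampling Interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a measured time series follows a Langevin equation or contains jumps is usually decided from ratios of conditional moments. These criteria require a sampling interval shorter than both the correlation time and the mean time between jumps. We remove both restrictions for stationary one-dimensional Markov processes with three isolated slow relaxation modes. The modes do not change under downsampling. From them and the stationary distribution we build a 3×3 determinant, and we prove that it equals the mean sum, per unit time, of the weighted overshoots of all jumps across a chosen level. This holds for arbitrary nonlinear drift, diffusion and jump laws. The process is of Langevin type if and only if the modes satisfy a sign condition and one non-negative number vanishes. Two modes are not enough in general. For reversible data they are enough, and one is not. We also give a consistent estimator for a fixed sampling interval and three exactly solvable examples.

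**Keywords:** Langevin equation, jump-diffusion process, downsampling, slow modes

## 1. Introduction

Fluctuations in physical, biological and economic systems are often modeled by a Langevin equation, whose trajectories are continuous. Abrupt events call for a jump term as well [1]. In principle, Pawula's theorem separates the two cases through the fourth Kramers–Moyal (KM) coefficient [2]. That coefficient is a limit of vanishing time lag, whereas data are recorded at a finite interval $\tau$.

Lehnertz, Zabawa and Tabar [3] derived criteria from short-time expansions of the conditional moments. Lin, Wächter, Peinke and Tabar [4] examined how these $\Theta$- and $Q$-criteria behave under downsampling. They found them valid only when $\tau$ is below both the correlation time $T_{\rm C}$ and the mean time between jumps $T_{\rm J}$. For $T_{\rm J}<\tau<T_{\rm C}$, a jump-diffusion looks diffusive. Corrections of arbitrary order in $\tau$ are available [5], but their closed form omits derivatives of the KM coefficients.

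Exact results at fixed $\tau$ come mainly from econometrics. Aït-Sahalia [6] used the inequality $\partial_x\partial_y\ln p(y,\tau|x)>0$, which transition densities of diffusions satisfy at every lag. At a fixed lag it is not sufficient (Section 4.2). Hansen, Scheinkman and Touzi [7] reconstructed a diffusion from its stationary density and one eigenpair of its transition operator. They also described the restrictions that the diffusion hypothesis places on the remaining spectral data. Estimation from eigenpairs was developed in [8, 9]. These works assume a diffusion or derive consequences of being one. To our knowledge, it has not been shown that finitely many of these restrictions exclude all jumps, nor what their violation measures.

Here we establish both. Three slow modes decide the question at any $\tau$, and the residual is an exact statistic of the unobserved jumps. The proofs combine two classical tools: the Itô balance for stationary semimartingales [10] and the Sturm–Crum theory of eigenfunctions [11]. A precursor with polynomials in place of general modes is Wesołowski's martingale characterization of the Wiener process [12].

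Section 2 derives the jump formula. Section 3 turns it into criteria for downsampled data, and Section 4 treats examples. The proofs are collected in the appendices.

## 2. Diffusive and non-diffusive behaviors at a finite sampling interval

Let $x_t$ be a stationary, time-homogeneous strong Markov process whose paths are right-continuous with left limits. Its state space $\mathcal X$ is an open interval $I$, bounded or not, together with any finite end point that the paths reach. The stationary law $\mu$ gives mass one to $I$ and positive mass to every open subinterval. Brackets $\langle\cdot\rangle$ denote stationary averages.

We call $x_t$ a *Langevin process* if its paths are continuous and, inside $I$, it solves

$$
dx=D^{(1)}(x)\,dt+\sqrt{D^{(2)}(x)}\,dW_t \tag{1}
$$

with smooth coefficients and $D^{(2)}>0$. An end point that is reached then reflects instantaneously.

The usual alternative adds a term $\xi\,dJ_t$, with Poisson rate $\lambda$ and Gaussian jump sizes of variance $\sigma_\xi^2$. We assume no particular alternative. Jumps may be asymmetric, state dependent or infinitely frequent.

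The criteria of [3, 4] use the conditional moments $M^{(n)}(x,\tau)$ of the increments, for example through

$$
\Theta(x,\tau)=\frac{3\,(M^{(2)}(x,\tau))^2}{M^{(4)}(x,\tau)} . \tag{2}
$$

We replace powers of the increment by functions whose time dependence is known exactly. Let $P_tf(x)=\langle f(x_t)\mid x_0=x\rangle$ be the transition operator on $L^2(\mu)$. A *mode* with rate $\gamma>0$ is a real function $\varphi\in L^2(\mu)$, continuous on $\mathcal X$ and smooth on $I$, such that

$$
P_t\varphi=e^{-\gamma t}\varphi\qquad\text{for all }t\ge0 . \tag{3}
$$

Modes have mean zero. The following standard observation shows that they can be found from a single lag.

**Lemma 1.** *Let $\rho$ be a real eigenvalue of $P_\tau$ with $0<|\rho|<1$, whose eigenspace is spanned by one real function $\varphi$. Then $\rho>0$, and (3) holds with $\gamma=-\tau^{-1}\ln\rho$.*

We call modes $\varphi_1,\dots,\varphi_n$ *non-degenerate* if none of the Wronskians

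$$
W_k=\det\big(\varphi_j^{(i)}\big)_{1\le i,j\le k},\qquad k=1,\dots,n, \tag{4}
$$

has a zero in $I$. For each level $z\in I$ there is then a unique combination

$$
\psi_z(x)=\sum_{j=1}^n c_j(z)\,[\varphi_j(x)-\varphi_j(z)]=(x-z)^n+O\big((x-z)^{n+1}\big). \tag{5}
$$

With $\gamma_j$ the rate of $\varphi_j$, define

$$
\Phi_j(z)=\langle\varphi_j(x)\,\mathbf 1_{x>z}\rangle,\qquad 
\Omega_n(z)=\sum_{j=1}^n c_j(z)\,\gamma_j\,\Phi_j(z). \tag{6}
$$

The function $\Omega_n$ does not depend on how the modes are normalized. For $n=3$, Cramer's rule gives

$$
\Omega_3(z)=\frac{6}{W_3(z)}
\begin{vmatrix}
\varphi_1'(z)&\varphi_2'(z)&\varphi_3'(z)\\
\varphi_1''(z)&\varphi_2''(z)&\varphi_3''(z)\\
\gamma_1\Phi_1(z)&\gamma_2\Phi_2(z)&\gamma_3\Phi_3(z)
\end{vmatrix}. \tag{7}
$$

We say that a jump at time $t$ *crosses* $z$ if exactly one of $x_{t-}$ and $x_t$ exceeds $z$.

**Theorem 1 (overshoot formula).** *Let $n\ge3$ be odd, and let $\varphi_1,\dots,\varphi_n$ be non-degenerate modes. Then $\psi_z$ is strictly increasing, and for every $z\in I$*

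$$
\Omega_n(z)=\Big\langle\sum_{\substack{0<t\le1\\ \text{jump at }t\text{ crosses }z}}|\psi_z(x_t)|\Big\rangle . \tag{8}
$$

The left side is determined by the modes, their rates and $\mu$. The right side is a sum over the individual jumps of the continuous-time path. Drift and diffusion do not appear in it, because $\psi_z$ is so flat at $z$ that continuous crossings contribute nothing.

Two consequences follow directly. First, for $y>z$, the rate of jumps from at most $z$ to at least $y$ is bounded by $\Omega_3(z)/\psi_z(y)$. Coarse data therefore bound the rate of large jumps.

Second, integrating (8) over $z$ gives a single number,

$$
K_*:=4\int_I\Omega_3(z)\,dz=\Big\langle\sum_{0<t\le1}g(x_{t-},x_t)\Big\rangle\in[0,\infty],
\qquad g(x,y)=4\Big|\int_x^y\psi_z(y)\,dz\Big| . \tag{9}
$$

The weight $g$ is positive for $x\ne y$. Inside $I$, it behaves as $(y-x)^4[1+O(|y-x|)]$ for small jumps. If each $\varphi_j$ is a polynomial of degree $j$, then $g=(y-x)^4$ and $K_*$ is the mean fourth KM coefficient $\langle K^{(4)}\rangle$, in the normalization of [4].

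## 3. Downsampling of the data

Data sampled at interval $\tau$ determine $\mu$ and $P_\tau$. The following condition refers only to these two objects.

**Condition $(S_n)$.** The operator $P_\tau$ has algebraically simple eigenvalues $1>\rho_1>\dots>\rho_n>0$ and $\rho_0=1$, and the rest of its spectrum lies in $|\rho|<\rho_n$. The eigenfunctions $\varphi_1,\dots,\varphi_n$ are continuous on $\mathcal X$, smooth on $I$ and non-degenerate.

By Lemma 1, these eigenfunctions are modes. Keeping every $k$-th data point replaces $P_\tau$ by $P_\tau^k$ and $\rho_j$ by $\rho_j^k$. It leaves $\varphi_j$, $\gamma_j$, $\Omega_n$ and $K_*$ unchanged.

We say that a Langevin process *has $n$ slow modes* if minus its generator has at least $n$ positive eigenvalues below its essential spectrum. This holds for every $n$ when the spectrum is discrete. Examples are the Ornstein–Uhlenbeck (OU) process and smooth, uniformly elliptic diffusions reflected in a compact interval.

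**Theorem 2 ($\Omega$-criterion).** *Fix any $\tau>0$.*

*(a) If $(S_3)$ holds and $K_*=0$, then $x_t$ is a Langevin process, with*

$$
D^{(1)}=\frac{\gamma_2\varphi_2\varphi_1''-\gamma_1\varphi_1\varphi_2''}{W_2},\qquad
D^{(2)}=2\,\frac{\gamma_1\varphi_1\varphi_2'-\gamma_2\varphi_2\varphi_1'}{W_2}. \tag{10}
$$

*(b) A Langevin process with $n$ slow modes satisfies $(S_n)$. If $n\ge3$, it also satisfies $\Omega_3\equiv0$, and hence $K_*=0$.*

Reconstruction formulas such as (10) are known when a diffusion is assumed [7, 9]. In part (a), the diffusion property is the conclusion. Once $(S_3)$ holds, the single equation $K_*=0$ implies all the other spectral restrictions of [7]. Neither $T_{\rm J}$ nor $T_{\rm C}$ enters.

Every Langevin process is reversible. If the data pass this check, meaning that $(x_0,x_\tau)$ and $(x_\tau,x_0)$ have the same law, one mode can be saved. Define

$$
\Theta_*=\frac{\gamma_2\,\langle\varphi_2^2\rangle}{\gamma_1\displaystyle\int_I\Phi_1(z)\,\frac{\varphi_2'(z)^2}{\varphi_1'(z)}\,dz}, \tag{11}
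$$

with $\Theta_*=0$ if the integral diverges.

**Theorem 3 ($\Theta_*$-criterion).** *Suppose that the sampled series is reversible and satisfies $(S_2)$. Then $\Theta_*$ is unchanged by downsampling, and $\Theta_*\le1$. Equality holds if and only if $x_t$ is a Langevin process.*

Appendix D gives the deficit as an exact sum over jumps. Sections 4.2 and 4.3 show that neither Theorem 2 nor Theorem 3 can work with fewer modes.

We next consider a finite record $x_0,x_\tau,\dots,x_{N\tau}$ on $I=(-1,1)$. We use a projection estimator in the manner of [8], but without imposing reversibility. Let $e_k$ be the orthonormal Legendre polynomials, let $m=\lceil N^\delta\rceil$, and put

$$
\hat q(x,y)=\sum_{k,l\le m}e_k(x)e_l(y)\,\frac1N\sum_{i=1}^N e_k(x_{(i-1)\tau})\,e_l(x_{i\tau}). \tag{12}
$$

Set $\hat p(x)=\int\hat q(x,y)\,dy$, and let $\hat P$ be the operator with kernel $\hat q(x,y)/\hat p(x)$. Inserting $\hat p$ and the three leading non-trivial eigenpairs of $\hat P$ into (6) and (7) gives $\hat\Omega_3$.

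**Theorem 4 (estimation).** *Suppose that $(S_3)$ holds and that the joint density $q$ of $(x_0,x_\tau)$ is smooth and strictly positive on $[-1,1]^2$. Let $0<\delta<1/36$. For every compact $A\subset I$,*

$$
\sup_A|\hat\Omega_3-\Omega_3|=O_P\big(N^{-1/2+9\delta}\big).
$$

*Reject the Langevin model when $\sup_A\hat\Omega_3>N^{-1/4}$. The rejection probability tends to zero for a Langevin process. It tends to one if jumps pass strictly over some level in $A$ with positive probability.*

## 4. Exactly solvable examples

### 4.1. OU process with jumps

Consider the benchmark of [4], $dx=-\gamma x\,dt+\sqrt D\,dW_t+\xi\,dJ_t$. The variable $x_t$ equals $e^{-\gamma t}x_0$ plus independent noise. Hence there is a polynomial mode of each degree $j$, with rate $j\gamma$, and $\psi_z(x)=(x-z)^n$. Theorem 1 gives

$$
4\int\Omega_3\,dz=3\lambda\sigma_\xi^4,\qquad 6\int\Omega_5\,dz=15\lambda\sigma_\xi^6 . \tag{13}
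$$

Both jump parameters are thus determined at every $\tau$. In this linear case they can also be obtained from cumulants, which provides a check. The second and fourth cumulants of the noise are

$$
\frac{(D+\lambda\sigma_\xi^2)(1-e^{-2\gamma\tau})}{2\gamma}
\qquad\text{and}\qquad
\frac{3\lambda\sigma_\xi^4(1-e^{-4\gamma\tau})}{4\gamma}.
$$

They also give the older criterion in closed form:

$$
\Theta(0,\tau)=\Big[1+\frac{\gamma\lambda\sigma_\xi^4}{(D+\lambda\sigma_\xi^2)^2}\coth(\gamma\tau)\Big]^{-1}. \tag{14}
$$

For the parameters of [4], namely $\gamma=D=1$, $\lambda=100$ and $\sigma_\xi^2=0.01$, this exceeds $0.996$ for all $\tau\ge T_{\rm C}$. In contrast, reflected Brownian motion has no jumps, yet its $\Theta$ at the midpoint tends to $5/3$, the value for a uniform distribution. At coarse sampling, the distance of $\Theta$ from one therefore does not indicate jumps.

### 4.2. Reflected jump-diffusion

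Take $\sqrt D\,dW_t+\xi\,dJ_t$ with $D>0$ on the circle of length $2\pi$, and identify $x$ with $-x$. The resulting process on $[0,\pi]$ is reversible, with uniform stationary law and

$$
\varphi_j=\cos jx,\qquad \gamma_j=\tfrac12Dj^2+\lambda\big(1-e^{-j^2\sigma_\xi^2/2}\big). \tag{15}
$$

The rates increase with $j$, and the modes are those of reflected Brownian motion. Hence $(S_n)$ holds for all $n$. Equation (11) gives $\Theta_*=\gamma_2/(4\gamma_1)$, which is below one whenever jumps are present.

Reflected Brownian motion with $D^{(2)}=2\gamma_1$ has the same stationary law and the same first mode and rate. So one mode cannot decide the question, even for reversible data.

This process also passes the test of [6] at coarse sampling. With $u=\cos x$, $v=\cos y$ and the Chebyshev polynomials $T_j$,

$$
\pi\,p(y,\tau|x)=1+2\sum_{j\ge1}e^{-\gamma_j\tau}T_j(u)T_j(v).
$$

Since $|T_j|\le1$ and $|T_j'|\le j^2$, we obtain, uniformly in $x$ and $y$,

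$$
\partial_x\partial_y\ln p=2e^{-\gamma_1\tau}\sin x\,\sin y\,[1+o(1)]\qquad(\tau\to\infty). \tag{16}
$$

For all sufficiently large $\tau$, the inequality of [6] therefore holds throughout $(0,\pi)^2$, and it continues to hold under further downsampling. The $\Theta_*$-criterion identifies the jumps at each of these lags.

### 4.3. Jumps that two modes cannot detect

On $[-1,1]$, take $D^{(1)}=-x$ and $D^{(2)}=(1-\epsilon)(1-x^2)$, where $0\le\epsilon<1/2$. Add jumps to $\pm1$ at rates $\epsilon(1\pm x)/2$. This is the jump mechanism of the star-shaped Fleming–Viot process [13].

Appendix F shows that, for every such $\epsilon$, the stationary law is uniform and $(S_3)$ holds, with

$$
\varphi_1=x,\quad\gamma_1=1;\qquad \varphi_2=x^2-\tfrac13,\quad\gamma_2=3;\qquad \gamma_3=6-2\epsilon . \tag{17}
$$

The process is of Langevin type for $\epsilon=0$ and has jumps for $\epsilon>0$. No criterion based on $\mu$ and the two slowest modes and rates can separate these cases. The third mode does separate them:

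$$
\Omega_3(z)=\tfrac{\epsilon}{4}\,(1-z^2)^2 . \tag{18}
$$

## 5. Conclusion

For stationary one-dimensional Markov processes with three slow modes, the suitability of the Langevin equation can be decided exactly at any sampling interval. The function $\Omega_3$ shows which levels are crossed by jumps and bounds the rate of large jumps. Three modes is the smallest number that works in general, and two is the smallest for reversible data.

The results do not cover hidden variables, measurement noise, or Langevin processes with too few isolated modes. Theorem 4 assumes $(S_3)$ and a compact state space, and its constant depends on $\tau$. Since the eigenvalues $e^{-\gamma_j\tau}$ must be resolved, we expect that very long records are needed when $\tau\gg T_{\rm C}$. Performance on measured data remains to be studied.

## Appendix A. Modes and their quadratic variation

**Proof of Lemma 1.** Stationarity and right-continuity make $P_t$ a strongly continuous semigroup on $L^2(\mu)$. It commutes with $P_\tau$, so $P_t\varphi=r(t)\varphi$. The function $r$ is real, continuous and multiplicative, with $r(0)=1$. Hence $r(t)=e^{-\gamma t}$, and $r(\tau)=\rho$ fixes $\gamma$. ∎

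We use standard semimartingale calculus [14]. We write $[Z]$ for quadratic variation, $[Z]^c$ for its continuous part, and $\Delta Z$ for jumps.

Let $Z_t=\varphi(x_t)$ for a mode $\varphi$. By (3) and the Markov property,

$$
M_t=Z_t-Z_0+\gamma\int_0^tZ_s\,ds
$$

is a square-integrable martingale with stationary increments. Thus $\langle M_t^2\rangle$ is linear in $t$. The integral term is $O(t)$ in $L^2$, and $\langle(Z_t-Z_0)^2\rangle=2(1-e^{-\gamma t})\langle\varphi^2\rangle$. Letting $t\to0$ gives

$$
\langle[Z]_1\rangle=\langle M_1^2\rangle=2\gamma\langle\varphi^2\rangle . \tag{A.1}
$$

From now on, choose the sign of $\varphi_1$ so that $\varphi_1'>0$. Put $U_t=\varphi_1(x_t)$ and $\tilde I=\varphi_1(I)$. Any combination of modes and constants can be written as $V=F(U)$, with $F$ smooth on $\tilde I$. We claim that

$$
d[V]^c=\mathbf 1_{U_-\in\tilde I}\,F'(U_-)^2\,d[U]^c . \tag{A.2}
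$$

By the occupation formula, $d[Z]^c$ gives no mass to the times at which a semimartingale $Z_-$ equals a fixed constant. Apply this to $Z=V-\tilde F(U)$, where $\tilde F\in C^2(\mathbb R)$ agrees with $F$ on a compact subinterval of $\tilde I$. Itô's formula then gives (A.2) at the times when $U_-$ lies in that subinterval. Applying the same fact to $Z=V$ handles the end points.

## Appendix B. Proof of the overshoot formula

By Pólya's theorem [15], non-vanishing of the Wronskians (4) implies that a non-trivial combination of $\varphi_1',\dots,\varphi_n'$ has at most $n-1$ zeros in $I$, counted with multiplicity. The derivative $\psi_z'$ has a zero of even order $n-1$ at $z$ and is positive nearby. It is therefore positive everywhere else, and $\psi_z$ is strictly increasing.

Fix $z$. Write $Y_t=\psi_z(x_t)=F(u_t)$, where $u_t=U_t-\varphi_1(z)$. By Appendix A,

$$
dY=b(x)\,dt+dM,\qquad b=-\sum_jc_j(z)\gamma_j\varphi_j,
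$$

with $M$ a square-integrable martingale. By (5), there are constants $u_*,C>0$ such that

$$
|u|^n\le C|F(u)|,\qquad |F'(u)|\le C|u|^{n-1}\qquad\text{for }|u|\le2u_* . \tag{B.1}
$$

Let $\varepsilon>0$ be small and put $\eta=(C\varepsilon)^{1/n}\le u_*$. By monotonicity, $0<F(u)<\varepsilon$ implies $0<u<\eta$.

Choose $\theta\in C^2(\mathbb R)$ with $\theta=0$ on $(-\infty,0]$, $\theta'=1$ on $[\varepsilon,\infty)$ and $0\le\theta''\le2/\varepsilon$. Apply Itô's formula to $\theta(Y)$ on $[0,1]$ and take expectations. Since $\theta'$ is bounded, the martingale term has mean zero. Stationarity gives

$$
-\langle\theta'(\psi_z)\,b\rangle=\frac12\Big\langle\int_0^1\theta''(Y_-)\,d[Y]^c\Big\rangle+\Big\langle\sum_{0<t\le1}B_\varepsilon(Y_{t-},Y_t)\Big\rangle, \tag{B.2}
$$

where $B_\varepsilon(y,y')=\theta(y')-\theta(y)-\theta'(y)(y'-y)\ge0$. We let $\varepsilon\to0$ in each term.

*Left side.* By dominated convergence, it tends to $-\langle\mathbf 1_{x>z}\,b\rangle=\Omega_n(z)$.

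*Continuous term.* By (A.2) and (B.1), it is at most

$$
\varepsilon^{-1}C^2\eta^{2n-2}\langle[U]_1\rangle=C^3\eta^{n-2}\langle[U]_1\rangle .
$$

This tends to zero because $n\ge3$.

*Jump term.* Pointwise, $B_\varepsilon(y,y')$ tends to $|y'|$ if exactly one of $y,y'$ is positive, and to zero otherwise. This limit is the summand in (8). It remains to find a summable bound.

We have $B_\varepsilon\le\min\{|\Delta Y|,(\Delta Y)^2/\varepsilon\}$. Moreover, $B_\varepsilon=0$ unless the segment from $u_{t-}$ to $u_t$ meets $(0,\eta)$. If it does and $|\Delta U|\le u_*$, then (B.1) gives

$$
|\Delta Y|\le C(\eta+|\Delta U|)^{n-1}|\Delta U| .
$$

With a constant $C'$ independent of $\varepsilon$, there are three cases:

- If $|\Delta U|>u_*$, then $B_\varepsilon\le|\Delta Y|\le|\Delta Y||\Delta U|/u_*$.
- If $\eta\le|\Delta U|\le u_*$, then $B_\varepsilon\le|\Delta Y|\le C'|\Delta U|^n$.
- If $|\Delta U|<\eta$, then $B_\varepsilon\le(\Delta Y)^2/\varepsilon\le C'\eta^{n-2}(\Delta U)^2$.

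In every case, $B_\varepsilon$ is bounded by a fixed multiple of $(\Delta U)^2+(\Delta Y)^2$. The sum of this bound over $0<t\le1$ has finite mean by (A.1). Dominated convergence proves (8), and Tonelli's theorem gives (9). ∎

## Appendix C. Proof of the Ω-criterion

### C.1. Sufficiency

If $K_*=0$, the paths are almost surely continuous, by (9) and the positivity of $g$. The rest of the argument uses only continuity and $(S_2)$.

Write $\varphi_2=f(\varphi_1)$. Then $f''=W_2/(\varphi_1')^3$ has no zero on $\tilde I$. While $U\in\tilde I$, Itô's formula gives the finite-variation part of $df(U)$ as

$$
-\gamma_1Uf'(U)\,dt+\tfrac12f''(U)\,d[U].
$$

Since $\varphi_2$ is a mode, this must equal $-\gamma_2f(U)\,dt$. Therefore

$$
d[U]=c(U)\,dt,\qquad c(u)=2\,\frac{\gamma_1uf'(u)-\gamma_2f(u)}{f''(u)} . \tag{C.1}
$$

The end points contribute nothing to $[U]$, by (A.2).

We next show that $c>0$. Let $\nu$ be the law of $U$, and put $\Phi(u)=\langle U\mathbf 1_{U>u}\rangle$. Since $U$ has mean zero and full support, $\Phi$ is locally bounded below by a positive constant on $\tilde I$.

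Take $h\in C^2(\mathbb R)$ with $h''$ compactly supported in $\tilde I$. Itô's formula and stationarity give

$$
\tfrac12\langle c(U)h''(U)\rangle=\gamma_1\langle Uh'(U)\rangle=\gamma_1\int h''(u)\,\Phi(u)\,du .
$$

Hence $c(u)\,\nu(du)=2\gamma_1\Phi(u)\,du$, and in particular $c\ge0$. If $c(u_0)=0$, then $1/c$ is not integrable near $u_0$, because $c$ is smooth. This would give $\nu$ infinite mass, so $c>0$.

By Itô's formula and Lévy's characterization of Brownian motion, $x=\varphi_1^{-1}(U)$ now solves (1) in $I$. Its coefficients are smooth, and $D^{(2)}=c(\varphi_1)/(\varphi_1')^2>0$. They satisfy

$$
D^{(1)}\varphi_j'+\tfrac12D^{(2)}\varphi_j''=-\gamma_j\varphi_j,\qquad j=1,2,
$$

and solving this system gives (10). ∎

### C.2. Necessity

We use the following standard facts [7, 16]. A Langevin process has a smooth positive stationary density $p$. Its generator is the self-adjoint operator $\varphi\mapsto p^{-1}(a\varphi')'$, with $a=\frac12D^{(2)}p$. Its eigenfunctions have zero flux $a\varphi'$ at both ends, and they extend continuously to any end point that is reached. Below the essential spectrum, the eigenvalues are simple and the $j$-th eigenfunction has exactly $j$ zeros in $I$.

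Only non-degeneracy remains to be shown. We use Crum's transformation [11] and include the boundary estimates needed on unbounded intervals.

Call $(a,p,\varphi_0=1,\varphi_1,\dots,\varphi_n)$ a *Sturm system* if $a$ and $p$ are smooth and positive and there are numbers $0=\gamma_0<\dots<\gamma_n$ such that, for each $j$:

1. $(a\varphi_j')'=-\gamma_jp\varphi_j$ and $\varphi_j\in L^2(p)$;
2. $w_j:=a\varphi_j'$ tends to zero at both ends of $I$;
3. $\varphi_j$ has exactly $j$ zeros in $I$.

For $j\ge1$, Rolle's theorem applied to $\varphi_j$ gives at least $j-1$ zeros of $w_j$. Applied to $w_j$, which vanishes at both ends, it gives at most $j-1$. In particular, $W_1=\varphi_1'$ has no zero.

Next, $\varphi_kw_j\to0$ at both ends for all $j,k\ge1$. Near the right end $r$, choose signs so that $\varphi_j,\varphi_k>0$. Then $w_k(z)=\gamma_k\int_z^rp\varphi_k>0$, so $\varphi_k$ increases there. Consequently

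$$
0\le\varphi_k(z)w_j(z)\le\gamma_j\int_z^rp\,\varphi_j\varphi_k\to0 .
$$

The left end is treated in the same way.

Now define

$$
\tilde\varphi_{j-1}=\frac{w_j}{w_1}=\frac{\varphi_j'}{\varphi_1'},\qquad \tilde a=\frac{w_1^2}{p},\qquad\tilde p=\frac{w_1^2}{a}.
$$

Direct differentiation gives

$$
\tilde a\,\tilde\varphi_{j-1}'=\gamma_1\varphi_1w_j-\gamma_j\varphi_jw_1,\qquad
(\tilde a\,\tilde\varphi_{j-1}')'=-(\gamma_j-\gamma_1)\,\tilde p\,\tilde\varphi_{j-1}.
$$

The first expression tends to zero at both ends. Integration by parts gives

$$
\int\tilde p\,\tilde\varphi_{j-1}^2=\int w_j\varphi_j'=\gamma_j\int p\,\varphi_j^2<\infty ,
$$

and $\tilde\varphi_{j-1}$ has exactly $j-1$ zeros. The transformed functions thus form a Sturm system with one member fewer.

The Wronskians of the two systems are related by $W_k=(\varphi_1')^k\,\tilde W_{k-1}$. By induction, no $W_k$ has a zero, which proves $(S_n)$.

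Finally, $\gamma_j\Phi_j=a\varphi_j'$. The first and third rows of (7) are therefore proportional, and $\Omega_3\equiv0$. ∎

## Appendix D. Proof of the criterion for reversible data

Reversibility means that $P_\tau^*=P_\tau$. The adjoint $P_t^*$ therefore commutes with $P_\tau$, and $P_t^*\varphi_1$ is a multiple of $\varphi_1$. Pairing with $\varphi_1$ shows that the factor is $e^{-\gamma_1t}$.

Let $h$ be smooth, with $h'\ge0$ compactly supported in $\tilde I$. With $\Phi$ as in Appendix C.1,

$$
\big\langle(U_t-U_0)\,(h(U_t)-h(U_0))\big\rangle=2(1-e^{-\gamma_1t})\langle Uh(U)\rangle
=2(1-e^{-\gamma_1t})\int h'\Phi\,du . \tag{D.1}
$$

Sum these products of increments over the partition of $[0,1]$ into $k$ equal steps. As $k\to\infty$, the sums converge in probability to the covariation $[U,h(U)]_1$.

They are non-negative and bounded by $\sup h'$ times the sums of squared increments of $U$. The latter converge in probability to $[U]_1$, and their means converge to $\langle[U]_1\rangle$ by (A.1). They therefore converge in $L^1$, so the original sums are uniformly integrable. It follows that

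$$
2\gamma_1\int h'\Phi\,du=\Big\langle\int_0^1h'(U_-)\,d[U]^c+\sum_{0<t\le1}\Delta U\,\Delta h(U)\Big\rangle . \tag{D.2}
$$

Write $\varphi_2=f(\varphi_1)$ as before. Let $h'$ increase to $(f')^2\mathbf 1_{\tilde I}$ in (D.2), using monotone convergence. By (A.1) and (A.2), we also have the finite identity

$$
2\gamma_2\langle\varphi_2^2\rangle=\Big\langle\int_0^1\mathbf 1_{U_-\in\tilde I}\,f'(U_-)^2\,d[U]^c+\sum_{0<t\le1}(\Delta f(U))^2\Big\rangle .
$$

On subtraction, the continuous parts cancel. Changing variables to $z$ gives

$$
\gamma_1\int_I\Phi_1\frac{(\varphi_2')^2}{\varphi_1'}\,dz-\gamma_2\langle\varphi_2^2\rangle=\frac12\Big\langle\sum_{0<t\le1}G(U_{t-},U_t)\Big\rangle, \tag{D.3}
$$

where

$$
G(u,v)=(v-u)\int_u^vf'(s)^2\,ds-\big(f(v)-f(u)\big)^2 .
$$

Since $f'$ is strictly monotone, the Cauchy–Schwarz inequality gives $G(u,v)>0$ for $u\ne v$. Hence $\Theta_*\le1$, with equality exactly when the paths are continuous. By Appendix C.1, continuity is equivalent to $x_t$ being a Langevin process. All quantities in (11) are unchanged by downsampling. ∎

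## Appendix E. Proof of the estimation theorem

The transition density is bounded below. The chain of consecutive pairs is therefore uniformly mixing at a geometric rate. Since $\langle e_k(x_0)^2e_l(x_\tau)^2\rangle\le\sup q$, each empirical coefficient in (12) has variance $O(1/N)$, uniformly in $k$ and $l$. Thus $\hat q-\langle\hat q\rangle$ has $L^2$ norm $O_P(mN^{-1/2})$.

For polynomials of degree at most $m$ in each of two variables, the supremum norm is at most a constant times $m^2$ times the $L^2$ norm. By Markov's inequality for polynomials, each derivative costs a further factor $m^2$. The $C^3$ norm of $\hat q-\langle\hat q\rangle$ is therefore $O_P(m^9N^{-1/2})$.

The Legendre coefficients of the smooth function $q$ decay faster than any power. The bias in $C^3$ is thus $O(m^{-s})$ for every $s$, and it is negligible.

Because $p$ is bounded below, both $\hat p-p$ in $C^3$ and $\hat P-P_\tau$ in the operator norm on $C^3[-1,1]$ are $O_P(N^{-1/2+9\delta})$. The operator $P_\tau$ maps $L^2$ into smooth functions. It is therefore compact on $C^3$ and has there the same non-zero eigenvalues, with the same multiplicities.

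Isolated simple eigenvalues and their normalized eigenvectors depend Lipschitz-continuously on the operator, and the remaining spectrum is upper semicontinuous [17]. With probability tending to one, the four leading eigenvalues of the real operator $\hat P$ are thus real and simple. The errors of $\hat\gamma_j$, of $\hat\varphi_j$ in $C^3$, and of $\hat\Phi_j$ in the supremum norm are all of the stated order.

Since $|W_3|$ is bounded below on $A$, the same order holds for the error in (7). It is $o_P(N^{-1/4})$ when $\delta<1/36$. Theorem 1 then gives the two limits of the rejection probability. ∎

## Appendix F. Modes of the example in Section 4.3

The generator is

$$
Lw=\tfrac12(1-\epsilon)(1-x^2)\,w''-xw'+\epsilon\sum_\pm\frac{1\pm x}{2}\,[w(\pm1)-w(x)] .
$$

It maps polynomials to polynomials without raising the degree. Under the uniform law, integration by parts gives

$$
\langle\tfrac12(1-x^2)w''\rangle=\langle xw'\rangle=\tfrac12[w(1)+w(-1)]-\langle w\rangle .
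$$

Hence $\langle Lw\rangle=0$ for all polynomials, and the uniform law is stationary. Direct calculation gives

$$
Lx=-x,\qquad Lx^2=1-3x^2,\qquad Lx^3=(3-2\epsilon)x-(6-2\epsilon)x^3 .
$$

This yields (17), with a cubic third mode. The three Wronskians are non-zero constants.

To see that these modes are the slowest, let $\Pi$ be the orthogonal projection onto the complement of the polynomials of degree at most three. For a polynomial $w=\Pi w$, its Legendre expansion gives

$$
2\langle wLw\rangle=-\langle L(w^2)-2wLw\rangle\le-(1-\epsilon)\langle(1-x^2)(w')^2\rangle\le-20(1-\epsilon)\langle w^2\rangle .
$$

The cubics are invariant under $L$, so $\frac{d}{dt}\Pi P_tw=\Pi L\,\Pi P_tw$. Since polynomials are dense, $\|\Pi P_t\|\le e^{-10(1-\epsilon)t}$. For $\epsilon<1/2$ we have $10(1-\epsilon)>6-2\epsilon$, and $(S_3)$ follows.

Finally, $\psi_z=(x-z)^3$. The generator splits as $L=L_0+\epsilon L_1$, where $L_0$ is the Langevin generator at $\epsilon=0$. The operator $L_1$ annihilates quadratics, and $L_1x^3=-2(x-x^3)$. The contribution of $L_0$ to $\Omega_3$ vanishes by Theorem 2, so

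$$
\Omega_3(z)=-\langle\mathbf 1_{x>z}L\psi_z\rangle=\epsilon\int_z^1(x-x^3)\,dx=\tfrac\epsilon4(1-z^2)^2 .
$$

As an independent check of (8), the upward jumps contribute $\epsilon(1+z)^2(1-z)^3/8$, and the downward jumps contribute $\epsilon(1-z)^2(1+z)^3/8$. Their sum is (18).

## Data and Code Availability

No data, simulations or code were used.
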